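# Tilt Assembly of Arbitrary Shapes: Three Kinds of Particles Suffice, One Does Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Tilt Assembly, a uniform force pushes all particles through a fixed maze until they are blocked, and compatible particles bond on contact. Known factories either build restricted classes of shapes or may leave helper particles trapped in the product.

We prove that every polyomino and every polycube can be built exactly, with empty holes, from three species of particles: red, blue and inert. The process uses two force directions and can be pipelined to deliver one copy every two tilts. A single factory of polynomial size can build any polyomino in a given bounding box on request. With a larger constant number of species, the makespan is linear in the shortest side of the bounding box.

We also prove lower bounds that hold for all mazes and all control sequences. With one species, a certain polyomino of 284 tiles cannot be built at all. Moreover, some $N$-tile polyominoes that are constructible by staged assembly need $\Omega(N)$ tilts. This refutes the conjecture of Becker et al. that makespan $O(\sqrt N)$ is achievable.

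## 1 Introduction

Micro-scale particles are hard to steer individually, but a magnetic field or gravity can move all of them at once. Manzoor et al. [7] showed that such a force, combined with fixed obstacles and sticky particles, yields a working assembly line. Becker et al. [4] developed the algorithmic theory for adding one tile at a time. They showed that constructibility can be decided efficiently for hole-free polyominoes, is NP-hard to decide for polycubes, and implies pipelined production for polyominoes.

Not every shape can be built tile by tile. Becker et al. asked what can be done for the others. They proposed *staged* assembly, which joins subpolyominoes, and conjectured that makespan $O(\sqrt N)$ is achievable for $N$ tiles. However, both methods are only particular ways to use a factory. A maze may also hold many interlocked pieces in position and grow them together. This leads to four questions. (1) Can every shape be built by some factory? (2) Can this be pipelined, and can one factory serve all shapes of a given size? (3) Is one kind of particle enough? (4) Does the conjectured makespan hold?

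### 1.1 Our Contribution

We answer the first two questions positively and the last two negatively; see Table 1. The main result is Theorem 1. The lower bounds concern the particles of [4], which all carry the same glue on every side.

| Species | Shapes | Result | Theorem |
|---|---|---|---|
| red, blue, inert | all, 2D and 3D | $D$ copies in $O(\ell N)+2D$ tilts | 1 |
| red, blue, inert | all in a given box, 2D | one universal factory | 6 |
| sticky, inert | all at scale 2, 2D | $D$ copies in $O(\ell N)+2D$ tilts | 7 |
| $O(1)$ | all, 2D and 3D | $D$ copies in $2h+2D$ tilts | 8 |
| sticky only | one with 284 tiles | impossible | 12 |
| sticky only | a staged-constructible family | $\Omega(N)$ tilts | 13 |

*Table 1: Results for shapes with $N$ tiles whose bounding box has longest side $\ell$ and shortest side $h$.*

### 1.2 Related Work

Red and blue particles that bond only to the opposite color come from [7]. Schmidt et al. [8] use them for staged assembly of shapes that can be recursively split in two, with sublinear makespan for several classes. Agarwal et al. [1] show that finding such a split is NP-hard.

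Closest to our paper is the work of Balanza-Martinez et al. [2], whose formal model we use. They introduce inert tiles, called *sand*, and build a solid rectangle row by row in which sand fills all cells outside the shape. This is only *weakly* universal, because the sand stays, in particular in every hole. Their *strongly* universal shape constructor, which leaves nothing but the product, covers the shapes that can be built tile by tile. It was later extended to a hierarchy of staged shapes [3]. To our knowledge, no strong construction of all polyominoes was known, even with a separate maze for each shape.

If the force can be switched off after each unit step, more is known. Caballero et al. [5] give a universal constructor, and Keller et al. [6] build all non-degenerate polyominoes at scale 2. We use maximal moves only.

## 2 Preliminaries

**Shapes:** A *shape* is a finite connected set of cells in $\mathbb Z^2$ (a polyomino) or $\mathbb Z^3$ (a polycube). Cells have coordinates $(x,y,z)$, with $z=0$ in the plane. A *column* fixes $x,z$, a *row* fixes $y,z$, and a *layer* fixes $z$. We call $y$ the height, so "below" means south. The unit vectors to the east and north are $e_x,e_y$.

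**Tiles:** Every tile has a *species*, and a symmetric relation says which species bond when adjacent. An *assembly* is a connected component of the bond graph. *Red* bonds only to *blue* and vice versa, *sticky* bonds only to sticky, and *sand* bonds to nothing.

**Tilts:** A *maze* is a finite board with obstacle cells. For a direction $d\in\{n,e,s,w\}$, the *blocked* assemblies are defined inductively: an assembly is blocked if one of its tiles has an obstacle, or a tile of a blocked assembly, as its neighbor in direction $d$. In a *step*, all other assemblies move one cell, and then new bonds form. A *tilt* repeats steps until nothing moves. Assemblies that leave the board are removed.

**Production:** A *factory* is a maze with an initial placement of tiles, no two of which are bonded. A tilt sequence *produces* $P$ if at its end some assembly is a translate of $P$ whose bounding box contains no obstacle and no other tile. The *makespan* is the number of tilts.

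## 3 Constructibility of Arbitrary Shapes

**Theorem 1.** *Let $P$ be a polyomino or polycube with $N$ tiles and longest side $\ell$. For every $D$, there is a factory with red, blue and sand tiles that produces $D$ copies of $P$ in $O(\ell N)+2D$ tilts $w,s,w,s,\dots$. It can be computed in time polynomial in $N$ and $D$.*

We grow $P$ from northeast to southwest on a triangular bed of sand. The partial shape may have many interlocked components, but each of them touches the bed, which holds it in place under south and west tilts. The bed recedes as the shape grows, so no sand is enclosed.

We first describe the process abstractly. Let $B=[0,n)^2$ or $B=[0,n)^3$. A *workpiece* is a placement of tiles in $B$.

**Definition 2 (Program).** In a *south operation*, every column of $B$ is *neutral*, *popped* or *pushed*. The workpiece is dropped from far above onto a fixed surface. The top cell of this surface has height $-1$ in neutral columns and $-2$ in popped columns. In a pushed column, it is a fresh tile of any chosen species at height $0$. Fresh tiles join the workpiece, and workpiece tiles that end at height $-1$ are discarded. A *west operation* is defined by exchanging $x$ and $y$.

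A *program* alternates south and west operations, starting from the empty workpiece. It must keep the workpiece in $B$ and discard only sand.

We never push and pop in the same operation. With pops, the workpiece reaches its old position intact, and then the unblocked assemblies move on. With pushes, the same happens one cell before the old position. The assemblies blocked at that moment are *raised*.

A tile is *supported from the south* if all cells of $B$ below it are occupied. Such a tile is blocked unless its column is popped. Support from the west is analogous. A workpiece is *stable* if every assembly has a tile supported from the south and a tile supported from the west. An entirely neutral operation does not change a stable workpiece, and we insert such operations silently to keep the directions alternating.

### 3.1 A Key Lemma

The *level* of a cell is $x+y$. Place $P$ in $B$ so that all its cells have $y\ge2$ and level less than $n$, where $n=O(\ell)$. The tile intended for the *target* cell $(x,y,z)\in P$ is red if $x+y+z$ is even, and blue otherwise. It will always lie in the column of its target, at some *offset* below it. The checkerboard coloring gives the following rule.

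> (∗) Two adjacent colored tiles bond if and only if their offsets have the same parity.

Let $k$ lie between the smallest and the largest level of $P$. Let $F\subseteq P$ contain all cells of $P$ of level greater than $k$, and none of level less than $k$. The workpiece $W(k,F)$ has the intended tiles on $F$ and sand on all other cells of $B$ of level at most $k$.

A *foot* is a tile of $F$ of level at most $k+1$. Every component of $F$ has a foot, because $P$ is connected and has a cell of level at most $k$. All feet and all sand tiles are supported from both sides, so $W(k,F)$ is stable.

We want to replace the sand at a cell $t$ by a colored tile. The difficulty is that this sand may carry one component from the south and another from the west. By (∗), we can move one of them aside without creating wrong bonds; see Fig. 1.

```
oX..     oX..     oX..     oX..     oX..
ooYY  >  oo..  >  oo..  >  o...  >  o*YY
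ooo.     ooYY     o*YY     o*YY     ooo.
```
*Figure 1: Joining components X and Y by a new tile (∗). Sand is shown as o.*

**Lemma 3.** *Let $t\in P\setminus F$ have level $k$, and suppose $t-e_x+e_y\notin F$. Then $O(n)$ operations transform $W(k,F)$ into $W(k,F\cup\{t\})$.*

*Proof.* Let $a=t+e_y$ and $b=t+e_x$. If $b\in F$ and its component does not contain $a$, let $Y$ be this component. Otherwise let $Y=\emptyset$.

**Lowering $Y$.** Pop every column that contains a foot of $Y$. Two feet in one column are adjacent, so every other component keeps a supported foot and stays in place. In a popped column, everything below the lowest tile of $Y$ is sand. Directly below a tile of $Y$ that is not a foot lies a tile of $Y$ or nothing. Hence $Y$ and the popped sand move down by one cell, and by (∗) no bond forms.

Now all cells of level at most $k$ are occupied, except possibly level-$k$ targets of $Y$. These are not adjacent to any other component, so the workpiece is stable.

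The cell $t$ and all cells below it hold sand, because $a\notin Y$. So do all cells west of $t$, because a lowered tile there could only have come from $t-e_x+e_y$.

**Delivering the tile.** Consider the following pair of operations.

1. Pop the row of $t$ in a west operation. Its sand moves west and leaves $t$ empty. Nothing else moves. Indeed, the only foot that can have its target in this row is $b$. Either the component of $b$ also has the foot $a$, or $b$ has been lowered into the next row, where it is supported.
2. Push the column of $t$ in a south operation. The tiles below $t$ are raised and refill $t$. Provided they are unbonded, nothing else is raised, because $t$ was empty. Everything else returns to its place and is supported again.

Apply this pair $y(t)$ times, where $y(t)$ is the height of $t$. The first fresh tile is the one intended for $t$, called the *payload*. All later ones are sand.

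At offset $j$, the payload has level $k-j$. It can touch $F\setminus Y$ only if $j\le1$, and the lowered $Y$ only if $j\le2$. By (∗), it stays unbonded while $j\geq2$. It ends at offset $1$, where it can bond only to $Y$.

**Raising $Y$.** Apply operation 1 once more. Then push sand into the column of $t$ and into all columns that were popped to lower $Y$. This raises $Y$, the payload, and the sand below them in these columns. The cell directly above a raised colored tile is its target, which is empty or holds a tile of $Y$. So nothing else is raised. The result is $W(k,F\cup\{t\})$, which is stable. ∎

### 3.2 The Complete Program

**Lemma 4.** *There is a program of $O(nN)$ operations whose final workpiece is a translate of $P$. Each operation introduces at most one colored tile.*

*Proof.* Let $k$ be the largest level of $P$. For $j=0,\dots,k$, push sand into all columns with $x\le j$. This creates $W(k,\emptyset)$.

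Insert the level-$k$ cells of $P$ in order of decreasing $x$, so that Lemma 3 applies. If $k$ is not the smallest level, every component of the resulting set $F$ has a tile of level exactly $k$. Pop all columns whose level-$k$ cell holds sand. All components stay in place, and we obtain $W(k-1,F)$. Continue until $F=P$.

It remains to remove the sand. It forms a *staircase*, meaning that every cell of $B$ below or west of a sand tile holds sand. Pop all columns that contain sand, and then apply a neutral west operation. The sand loses its bottom row and remains a staircase. The rigid assembly $P$ may slide, but it stays in $B$, since the cell at height $-1$ of each popped column is taken by sand. After at most $n$ repetitions only $P$ is left. ∎

### 3.3 Pipelined Assembly

Next we realize any program with fixed obstacles.

**Lemma 5.** *For a program of $T$ operations and any $D$, there is a factory of size polynomial in $n,T,D$ that runs the program on $D$ separate workpieces in $T+2D-1$ tilts $w,s,w,s,\dots$. After two more tilts, all other tiles have left the board. The maze depends only on $B$, $T$ and $D$.*

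*Proof.* We describe south operations. For west operations, exchange $x$ and $y$.

**Piles.** Let $f(x,z)=2(n-x)+z$. Let $\varepsilon(x,z)$ be $1$, $0$ or $-1$ for a pushed, neutral or popped column. The *pile* of the operation has $f+\varepsilon\le 3n$ tiles in each column, standing on a flat base. The top tile of a pushed column is its fresh tile, and all others are sand.

Column heights do not increase with $x$, so a pile keeps its form when tilted south or west against a flat wall. Fresh tiles in neighboring columns have different heights, so a pile contains no bonds.

Now drop the pile into a pit whose columns are free down to height $-f$. Each column then ends at height $\varepsilon-1$, which is the surface of Definition 2. Neighboring fresh tiles first meet when both have reached height $0$.

**Maze construction.** Each operation has a *station*, which is a copy of $B$. It lies $20n$ cells beyond the previous station, in the direction of the operation. In the coordinates of a south station, the following cells are free in every layer of $B$.

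- The *shaft*, with the pit at its bottom: $0\le x<n$ and $-f(x,z)\le y<21n$.
- The *inlet*: $x\ge n$ and $5n\le y<8n$.
- The *drain*: $-2n\le x<0$ and $-3n\le y<0$.
- The *chute*: $-2n\le x<-n$ and $y<0$, running off the board.

After the last station, a zigzag corridor with flat walls, width $n$ and $2D$ segments of length $20n$ holds the products.

Each inlet is the last segment of a *belt*. This is a corridor of width $3n$ with $T+2D$ segments, which alternately run east and north when followed upstream. We lay out the segments one by one, and end each beyond all rows or columns used so far. Thus every segment has a band of rows or columns of its own. All remaining cells are obstacles.

Apart from the junctions just described, corridors meet only in right-angle crossings, away from all places where tiles come to rest. Such crossings are harmless, since all tiles move along the same axis during a tilt.

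**Correctness and time.** Copy $i\in\{1,\dots,D\}$ undergoes operation $j$ in tilt $j+2i-1$. Its pile starts $j+2i-2$ segments upstream on the belt of station $j$. Piles advance by one segment per tilt and never meet.

Consider a south operation. In the preceding west tilt, the pile enters the shaft and stops at its west wall, while the workpiece arrives at the top of the shaft. In the south tilt, the pile settles within $8n$ steps. The workpiece starts at height $20n$ and lands afterwards, as in Definition 2.

The next west tilt moves the new workpiece to the next station. The tiles at negative height are all sand. The pit deepens westward, so they slide into the drain. Each row has at most $n$ of them, so they stop in the columns of the chute and leave in the following south tilt. The station is therefore empty when the next pile falls. ∎

Lemmas 4 and 5 prove Theorem 1.

## 4 Variants of the Construction

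So far, the shape is encoded in the piles. It can instead be chosen by the control sequence, which gives strong universality in the sense of [2].

**Theorem 6.** *For every $\ell$, there is one factory of polynomial size, with red, blue and sand tiles, that has the following property. For every polyomino $P$ in an $\ell\times\ell$ box, some tilt sequence of polynomial length leaves a copy of $P$ and no other tile on the board.*

*Proof.* Use the same $n$ for all $P$, and pad the programs of Lemma 4 with neutral operations to a common length $T$. Take the maze of Lemma 5 for $D=1$, without piles. Keep only $j+1$ segments of the belt of station $j$. The segment farthest upstream is vertical, and we call it the *loader*. We must create the correct pile in the $3n\times3n$ square at its bottom.

For each loader, each cell $(x,y)$ of this square and each species, provide one *candidate* tile. Let $M$ be the number of candidates. Each has a private belt of width one with $M$ horizontal segments, laid out as before, and starts at the east end of the first of them.

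This belt enters the loader from the east and ends at an obstacle in column $x-1$. Choose the entry heights to increase with $(x,y)$ in lexicographic order. Then no candidate falls onto one of these obstacles, and the candidates of a column land in order of $y$.

Extend the $i$-th horizontal segment of candidate $i$ by two cells to the east. From its new end, let a chute run south off the board.

Now perform $M$ rounds. Round $i$ is $w,s$ if candidate $i$ is wanted, and $e,s,w,s$ otherwise. The extra tilts discard candidate $i$ and move no other candidate, since all others have obstacles to their east and south. In round $M$, the wanted candidates enter the loaders and form the piles. No bonds arise, because each pile has at most one colored tile. The rest follows from Lemma 5. ∎

If scaling is allowed, sand and the sticky tiles of [4] are enough.

**Theorem 7.** *Let $Q$ arise from any polyomino by replacing each tile with a $2\times2$ block. Then Theorem 1 holds for $Q$ with only sticky and sand tiles.*

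*Proof.* Call a cell of $Q$ *late* if it has neither a north nor an east neighbor in $Q$. It is then the northeast cell of its block. We follow Lemma 4 with three changes. Each level is processed by increasing $x$, we always take $Y=\emptyset$, and a late cell is postponed until the cell below it is inserted. A late cell has neighbors only on the level below, so the statements about feet and about changing levels remain true.

A payload at offset $1$ touches no sticky tile of $F$, because $t+e_x-e_y$ has not been inserted yet. For operation 1, we need that the component of $b=t+e_x$, if $b\in F$, has a second foot. This depends on the position of $b$ in its block.

- If $b$ is the southwest cell, then $t+e_y$ is a second foot.
- If $b$ is the northwest or southeast cell, the other of these two is a second foot.
- If $b$ is the northeast cell, it is not late. So there is an adjacent block to the north or east, and its southwest cell is a second foot.

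Finally, suppose $t+e_y$ is late. Then $t+e_x\notin Q$. Send two consecutive payloads, which travel as a domino. When the upper one reaches $t$, it touches no tile of $F$. One more push of the column puts both in place. ∎

With more species, we can add all tiles of one height at once.

**Theorem 8.** *There is a fixed finite set of species with which $D$ copies of any polyomino or polycube of height $h$ can be produced in $2h+2D$ tilts, in a factory of polynomial size.*

Any axis may serve as the height. In particular, the makespan is $O(\sqrt N)$ for polyominoes, and $O(N^{1/3})$ for polycubes, that fill a constant fraction of their bounding box.

*Proof.* The species of a tile records the directions in which it has neighbors in $P$. It also records $x$, $z$ and its rank within its column, each modulo $3$. Tiles stay in their own columns and in their proper order, so these residues determine the direction from a tile to any adjacent one. Let two species bond if each has recorded the direction toward the other. In the plane, this gives at most $16\cdot9$ species besides sand.

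Let $P$ occupy heights $1,\dots,h$, and obtain $P^+$ by adding sand at height $0$ in every column of $B$. Define the workpiece $W_k$ as follows.

- Every tile of $P$ of height $y>k$ lies at height $y-k$.
- The bottom cell of each column holds the highest tile of $P^+$ in that column whose height is at most $k$. This tile is *waiting* if its height in $P^+$ is less than $k$.

Adjacent tiles of $W_k$ bond exactly if they are neighbors in $P$. This is immediate except for two bottom tiles $u,v$ whose heights in $P$ satisfy $y_u>y_v$. In that case the column of $v$ has no tile at height $y_u$, so $u$ has not recorded the direction toward $v$.

Every component of $P\cap\{y\ge k\}$ has a tile of height $k$, and all bottom cells are occupied. Hence $W_k$ is stable.

Pushing all columns creates $W_h$. To pass from $W_k$ to $W_{k-1}$, push each column in which $P$ has a tile at height $k$, using the next lower tile of $P^+$. This raises all components of $P\cap\{y\ge k\}$. Waiting tiles are bonded only to waiting tiles, so they return to the bottom.

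In $W_1$, the waiting tiles are exactly the sand, and we pop their columns. Including neutral west operations, the program has length $2h+1$. Now apply Lemma 5. ∎

## 5 Limits of a Single Species

In this section we work in the plane, and all tiles are sticky. As in [4], we argue backward from the product, but we allow any maze and any tilt sequence.

### 5.1 Reversing a Tilt

Fix a run that produces $P$, and name each tile of the product by its cell in $P$. Bonds are permanent, so any assembly containing such a tile is a translate of a connected subset of $P$. Distinct assemblies never touch. Hence, after a tilt, **every assembly has a tile that rests against an obstacle in the direction of that tilt**.

The following lemmas are stated for south tilts and hold in all directions by rotation. Let $\delta(p)$ be the distance that tile $p$ moves in the tilt.

**Lemma 9.** *Let $p,q$ lie in the same or neighboring columns. If $q$ ends higher than $p$, then it starts higher than $p$. If $q$ ends at $p+(\pm1,1)$ or $p+(0,2)$, then $\delta(q)\ge\delta(p)$.*

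*Proof.* The height difference changes by at most one per step and is frozen once the tiles are adjacent. So it is never $0$. If it ends at $2$ within one column, it is never $1$ either. In both listed cases, the initial difference is therefore at least the final one. ∎

The *interior* of a rectangle $R$ is obtained by removing its outermost rows and columns. We call $R$ *roofed* if it contains no obstacle and each of its columns has a tile in or above the top row of $R$, with no obstacle between that tile and $R$.

**Lemma 10.** *Suppose $R$ is roofed at the end of a south tilt, and $p$ ends in its interior. Then every obstacle in the column of $p$ or a neighboring column lies below $R$, or at least two rows above the starting position of $p$. In particular, $p$ touches no obstacle at the start.*

*Proof.* Such an obstacle, if not below $R$, lies above the roof tile $q$ of its column. It therefore lies above the starting position of $q$. By Lemma 9, $q$ starts higher than $p$. ∎

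A leaf of $P$ *points south* if its only neighbor is directly above it.

**Lemma 11.** *If the first tilt is south, then every leaf pointing south rests on an obstacle after it.*

*Proof.* Otherwise, when the leaf $p$ comes to rest, it is bonded to its neighbor $q$, so $\delta(q)\le\delta(p)$. By Lemma 9, $q$ starts above $p$. Hence the two tiles are adjacent initially, which is not allowed. ∎

### 5.2 A Polyomino That No Factory Builds

**Theorem 12.** *There is a polyomino with 284 tiles that no factory with only sticky tiles produces.*

*Proof.* Let the arm $A_1$ be the path through the points
$$(-1,-1),\ (-1,-3),\ (5,-3),\ (5,7),\ (-8,7),\ (-8,9),\ (6,9),\ (6,10).$$
Obtain $A_2,A_3,A_4$ by successive clockwise quarter turns. Let $P$ consist of these four arms and the frame $\max(|x|,|y|)=11$; see Fig. 2. Each arm has 49 tiles and touches the rest of $P$ only at its last tile.

```
#######################
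#................1....#
#..111111111111111....#
#..1..............222.#
#..11111111111111.2.2.#
#44.............1.2.2.#
#.4.44444444444.1.2.2.#
#.4.4.........4.1.2.2.#
#.4.4.3333333.4.1.2.2.#
#.4.4.3.....3.4.1.2.2.#
#.4.4.3.222.3.4.1.2.2.#
#.4.4.3.2.....4.1.2.2.#
#.4.4.3.2.1.444.1.2.2.#
#.4.4.3.2.1.....1.2.2.#
#.4.4.3.2.1111111.2.2.#
#.4.4.3.2.........2.2.#
#.4.4.3.22222222222.2.#
#.4.4.3.............22#
#.4.4.33333333333333..#
#.444..............3..#
#....333333333333333..#
#....3................#
#######################
```
*Figure 2: The polyomino of Theorem 12, centered at the origin.*

Let $R=[-8,8]^2$, and let the *core* $K_i$ be the part of $A_i$ in the interior of $R$. It is an initial subpath of $A_i$. Call a moment *locked* if, after translating coordinates, all core tiles lie on their own cells and $R$ contains no obstacle.

The final moment is locked. We show that if a tilt other than the first ends in a locked moment, it also starts in one. By symmetry, let the tilt be south.

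**$R$ is roofed.** The assembly containing $K_1$ rests on an obstacle. No tile of $A_1$ up to $(6,9)$ can do so, because the cell below it lies in $R$. Hence the assembly contains all these tiles. Likewise, the assembly of $K_2$ contains $A_2$ up to $(8,8)$. The tiles $(-8,9),\dots,(6,9),(7,8),(8,8)$ form a roof.

**The cores move together.** At the start of the tilt, every assembly touches an obstacle, because there was a previous tilt. By Lemma 10, no core tile does. So the assembly of the first tile of $A_i$ extends beyond $K_i$, and thus contains all of $K_i$.

Hence $\delta$ has a constant value $\delta_i$ on $K_i$. In column $-1$, the tiles at heights $7,5,3,1,-1$ belong to $K_1,K_4,K_3,K_2,K_1$. Lemma 9 gives
$$\delta_1\ge\delta_4\ge\delta_3\ge\delta_2\ge\delta_1 .$$

**No obstacle was inside.** Every column of $R$ is within distance one of a core tile in row $7$. By Lemma 10, $R+(0,\delta_1)$ contains no obstacle. So the start of the tilt is locked.

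By induction, the first tilt ends in a locked moment. But the cores have leaves pointing in all four directions, and none of them touches an obstacle. This contradicts Lemma 11. ∎

### 5.3 A Linear Lower Bound on the Makespan

The conjectured makespan also fails for shapes that staged assembly can build. We call a polyomino *staged-constructible* if it is a single tile, or arises by sliding two staged-constructible polyominoes together along an axis until they first touch.

**Theorem 13.** *For every $m\ge6$, there is a staged-constructible polyomino $P_m$ of height $15$ with $N=40m+20$ tiles such that every factory with only sticky tiles needs more than $m/6$ tilts to produce it.*

*Proof.* Let the arm $A_0$ consist of the following 40 tiles:

- the *stem* from $(0,-3)$ to $(0,4)$;
- the segments from $(-3,-3)$ to $(2,-3)$ and from $(0,0)$ to $(3,0)$;
- the tiles $(-3,-2)$, $(-1,1)$ and $(3,1)$;
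- the *tail*, a path through $(0,4),(-1,4),(-1,5),(-9,5),(-9,7),(-18,7)$.

Obtain $A_{i+1}$ from $A_i$ by the map $(x,y)\mapsto(x+5,-y)$. Let $P_m$ consist of $A_0,\dots,A_{m-1}$ and the path $P_0$ through $(-19,7),(-19,-7),(-14,-7)$; see Fig. 3. The core $K_i$ is the part of $A_i$ with $|y|\le3$. Every path in $P_m$ that leaves $K_i$ follows its tail.

```
02222222222............
0.........2............
000000000.222222222....
........00........22...
.........0.111111..2...
.........0.1..1....2...
........00..0.1...22..2
.........0000.1111.2222
.........0...11..1.2...
......0..0....1.2..2...
......000000..1.222222.
.............11........
.....111111111.........
.....1.................
111111.................
```
*Figure 3: The arms $A_0,A_1,A_2$ in the window $[-9,13]\times[-7,7]$.*

**Staged construction.** Choose coordinates in which the last arm has the position of $A_1$. Its tiles in row $3$, together with $(2,2)$, slide away to the north. The rest of the arm then slides away to the east. Neither piece touches another tile after its first step, and $P_{m-1}$ remains.

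Both pieces can be taken apart tile by tile. For the first, remove $(2,2)$ southward, which leaves a bar. For the second, remove $(4,-1)$ westward, then the tiles east of the stem eastward, and then the remaining path northward, starting from its top. The path $P_0$ can also be taken apart from its top. Reversing these moves gives a staged construction.

**Lower bound.** Let $R(a,b)=[5a-4,5b+4]\times[-4,4]$. Call a moment *$(a,b)$-locked* if, after translating coordinates, the tiles of $K_a,\dots,K_b$ lie on their own cells and $R(a,b)$ contains no obstacle. The final moment is $(0,m-2)$-locked.

Suppose a tilt other than the first ends $(a,b)$-locked, with $b-a\ge7$. We show that it starts $(a+3,b-3)$-locked. First, $R'=[5a+5,5b-5]\times[-4,4]$ is roofed with respect to this tilt.

- For a south tilt, take an even $i$ with $a<i\le b$. The assembly of $K_i$ rests on an obstacle, so it contains $(5i,4)$ and the nine tail tiles in row $5$. These cover columns $5i-9,\dots,5i$. For a north tilt, use odd $i$.
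- For a horizontal tilt, the assembly of each $K_i$ with $a\le i\le b$ extends beyond $K_i$, so it contains the whole stem. Two consecutive stems cover all nine rows. Use those of $A_{b-1},A_b$ for a west tilt and those of $A_a,A_{a+1}$ for an east tilt.

The cores $K_{a+2},\dots,K_{b-2}$ lie in the interior of $R'$. By Lemma 10, none of their tiles touches an obstacle at the start. Each such tile is therefore already connected to its tail, so each of these cores moves rigidly.

The tile $(2,2)\in K_1$ is diagonally northwest of $(3,1)\in K_0$, and $(4,-1)\in K_1$ is diagonally southeast of $(3,0)\in K_0$. In every tilt direction, Lemma 9 gives opposite inequalities for these two contacts. The same holds for any two consecutive cores. So $K_{a+2},\dots,K_{b-2}$ all move the same distance.

It remains to exclude obstacles from the starting position of $R(a+3,b-3)$. For a south tilt, each of its columns is within distance one of a row-$3$ tile of these cores, so Lemma 10 applies. For a north tilt, use row $-3$. For a west or east tilt, apply Lemma 10 to the stem tiles of $K_{b-2}$ or $K_{a+2}$, respectively. This proves the claim.

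If there are at most $m/6$ tilts, then the first one ends $(a,b)$-locked for some $a<b$. Two consecutive cores have leaves pointing in all four directions, which contradicts Lemma 11. ∎

In contrast, Theorem 8 produces $P_m$ in 32 tilts for every $m$.

## 6 Conclusion/Future Work

With three species, uniform forces can mass-produce every connected shape in two and three dimensions. With one species, some polyominoes are out of reach and others need linear time.

Several questions remain. Do two species suffice without scaling, in particular red and blue without sand? Can a constant number of species achieve makespan $O(\sqrt N)$ for sparse polyominoes, where Theorem 8 may give only $O(N)$? Which shapes can be produced with one species? Finally, our factories use polynomially many sand tiles per copy, and it would be useful to know how far this can be reduced.
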